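\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{times}
\numberwithin{equation}{section}
\newcommand{\calO}{\mathcal{O}}

\begin{document}
\title[Powers of half-twists on the sphere]{Powers of half-twists on the sphere and complex root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mapping class group of the sphere with $2k$ marked points modulo the $m$-th powers of half-twists. First we show that this group is finite exactly when $(k-1)(m-2)<4$, and that it contains a non-abelian free group when $(k-1)(m-2)>4$. Next we show, by means of complex structures on the root lattices $D_4$ and $E_8$, that in the three remaining cases it is virtually free abelian, of rank $2$, $8$ and $82$.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to prove an analogue for the sphere of Coxeter's theorem \cite{C1}, which says that the braid group $B_n$ modulo the $m$-th powers of half-twists is finite if and only if $(n-2)(m-2)<4$. Let $k,m\geq 2$. We consider the mapping class group $M(0,2k)$ of the sphere with $2k$ marked points, and its quotient $G(2k,m)$ by the normal closure of the $m$-th power of a half-twist.

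The study of these groups grew out of a question of Birman on powers of Dehn twists \cite{Bi}. Humphries \cite{H} proved that $G(6,m)$ is finite for $m\leq 3$ and infinite for $m\geq 4$. For $k\geq 3$, Stylianakis \cite{S} proved that $G(2k,m)$ is infinite if $m\geq 5$, and that it contains a non-abelian free group if $m\geq 7$ and $m\neq 10$. Masbaum \cite{Mas} and Yuasa \cite{Y} gave skein theoretic proofs of the infiniteness. These works leave open the finiteness of $G(2k,3)$ for $k\geq 4$, and the existence of free subgroups for $m=3,4,5,6,10$. We answer both questions:

\smallskip
(i) {\it If $(k-1)(m-2)<4$, then $G(2k,m)$ is finite} (Theorem \ref{finite}).

(ii) {\it If $(k-1)(m-2)=4$, that is, $(2k,m)=(4,6)$, $(6,4)$ or $(10,3)$, then $G(2k,m)$ has a subgroup of finite index isomorphic to ${\bf Z}^2$, ${\bf Z}^8$ or ${\bf Z}^{82}$ respectively} (Theorems \ref{finite}, \ref{six}, \ref{ten}).

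(iii) {\it If $(k-1)(m-2)>4$, then $G(2k,m)$ contains a non-abelian free group} (Theorem \ref{free}).

\smallskip
\noindent
The same trichotomy follows for hyperelliptic mapping class groups (Corollary \ref{hyperelliptic}). In particular, the mapping class group of genus two modulo the fourth powers of Dehn twists is virtually ${\bf Z}^8$.

The assertions (i) and (iii) are proved in \S\ref{sphere}. For (i) we apply a theorem of Brendle, Margalit and Putman \cite{BMP}. For (iii) we find a Burau representation inside the Jones representation \cite{J}, as Stylianakis did, but we use the one on $k+1$ strands.

The main part of the paper is the proof of (ii) for six and ten points. A representation only bounds a group from below, so here we work with the relations themselves. Divide the points into two halves. Each half carries a finite complex reflection group acting on a root lattice $\Lambda$, which is $D_4$ over the Gaussian integers or $E_8$ over the Eisenstein integers (\S\ref{roots}). We construct a homomorphism from the tensor square of $\Lambda$ to $G(2k,m)$ (\S\ref{tensor}). For six points its image is normal and of finite index (\S\ref{sixpoints}). For ten points the conjugates of its image commute modulo a central subgroup of order at most $4$ (\S\ref{tenpoints}).

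Throughout, mapping classes are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$. We write $G=G(2k,m)$ and $\zeta=e^{2\pi\sqrt{-1}/m}$. A braid and its images in quotient groups are denoted by the same letter.

\section{The sphere with $2k$ points}\label{sphere}

\subsection{}\label{notation}
We refer to \cite{Bi}, \cite{FM} for the following facts. Place the points $p_i$ $(i\in{\bf Z}/2k{\bf Z})$ in order, equally spaced, on the equator. Let $\sigma_i$ be the half-twist along the equatorial arc from $p_i$ to $p_{i+1}$. The group $M(0,2k)$ is the quotient of $B_{2k}=\langle\sigma_1,\dots,\sigma_{2k-1}\rangle$ by the relations
\begin{equation}\label{presentation}
\sigma_1\cdots\sigma_{2k-2}\sigma_{2k-1}^2\sigma_{2k-2}\cdots\sigma_1=1,\qquad \rho^{2k}=1,
\end{equation}
where $\rho=\sigma_1\cdots\sigma_{2k-1}$. We have $\rho\sigma_i\rho^{-1}=\sigma_{i+1}$ for all $i$, so $\sigma_1$ and $\rho$ generate the group.

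The element $\tau_j=(\sigma_1\cdots\sigma_{j-1})^j$ is the Dehn twist along a curve around $p_1,\dots,p_j$. It is central in $B_j$. Looking at the curve from its other side, we get the first of the two relations
\begin{equation}\label{twists}
\tau_j=\rho^j\tau_{2k-j}\rho^{-j},\qquad (\sigma_j\tau_j)^2=\tau_{j+1}\tau_{j-1}.
\end{equation}
The second one already holds in $B_{j+1}$.

\subsection{The Burau representation}\label{burau}
Let $U_l$ be the complex vector space with basis $\alpha_1,\dots,\alpha_l$. The group $B_{l+1}$ acts on it by
$$\sigma_i\alpha_i=\zeta\alpha_i,\quad \sigma_i\alpha_{i+1}=\alpha_{i+1}+\alpha_i,\quad \sigma_i\alpha_{i-1}=\alpha_{i-1}-\zeta\alpha_i,$$
the other basis vectors being fixed. The twist $\tau_{l+1}$ acts as the scalar $(-\zeta)^{l+1}$.

Put $u=\sqrt{-1}\,e^{\pi\sqrt{-1}/m}$, $\delta=-u-u^{-1}=2\sin(\pi/m)$ and $\beta_i=u^i\alpha_i$. Define a hermitian form $h$ by $h(\beta_i,\beta_i)=\delta$, $h(\beta_i,\beta_{i\pm1})=1$ and $h(\beta_i,\beta_j)=0$ otherwise. Then
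\begin{equation}\label{reflection}
\sigma_i x=x+u\,h(x,\beta_i)\beta_i,
\end{equation}
and $h$ is invariant. By \eqref{reflection}, an invariant subspace not contained in the radical of $h$ contains some $\beta_i$, and hence equals $U_l$.

The eigenvalues of the matrix of $h$ are $\delta-2\cos(j\pi/(l+1))$, $1\leq j\leq l$. Hence $h$ is positive definite, semi-definite with a one-dimensional radical, or indefinite, according as $(l-1)(m-2)$ is less than, equal to, or greater than $4$. In the definite case the quotient of $B_{l+1}$ by $\sigma_i^m=1$ is finite and acts faithfully on $U_l$ (\cite{C1}, \cite{C2}).

\subsection{Theorem}\label{free}
{\it If $(k-1)(m-2)\geq 4$, then $G$ is infinite. If $(k-1)(m-2)>4$, then $G$ contains a non-abelian free group.}

\begin{proof}
Let $J$ be the vector space whose basis is the set of non-crossing perfect matchings of $2k$ points on a line. The Temperley--Lieb generators $e_i$ act on $J$ with loop value $\delta$. The assignment $\sigma_i\mapsto 1+ue_i$ defines a projective representation of $M(0,2k)$ (\cite{J}; \cite{Mas}, Proposition 3.2). Since $e_i/\delta$ is idempotent and $1+u\delta=\zeta$, it factors through $G$.

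The matchings which join two of the last $k-1$ points span a $B_{k+1}$-invariant subspace. Every other matching has exactly one arc among the first $k+1$ points, and this arc joins $i$ to $i+1$ for some $i\leq k$. If we call this matching $\beta_i$, the action on the quotient space is \eqref{reflection}. Thus for $l\leq k$ the image of $B_{l+1}$ in $PGL(U_l)$ is a quotient of a subgroup of $G$.

If $(k-1)(m-2)=4$, the radical of $U_k$ has no invariant complement. Hence the image of $B_{k+1}$ in $GL(U_k)$ is infinite. Its determinants are $m$-th roots of unity, so its projective image is also infinite.

If $(k-1)(m-2)>4$, take the least $l$ for which $h$ is indefinite. Then $2\leq l\leq k$, and the second eigenvalue is greater than $\delta-2\cos(\pi/l)\geq 0$. So $h$ has signature $(l-1,1)$ and $U_l$ is irreducible. A subgroup of $PU(l-1,1)$ without non-abelian free subgroups preserves a point of the closed ball or a pair of boundary points (\cite{G}, \S 8). By irreducibility, this could happen here only if $l=2$ and $\sigma_1^2$ preserves an isotropic line. But $m>2$, so the two eigenlines of $\sigma_1^2$ are ${\bf C}\beta_1$ and $\beta_1^{\perp}$, which are not isotropic.
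\end{proof}

\subsection{Proposition}\label{K}
{\it Assume $k\geq 3$. Let $K$ be the normal closure in $G$ of the elements $\tau_j^2$ with $j$ odd.}

(i) {\it The group $G/K$ is finite.}

(ii) {\it There is a homomorphism $G/K\to Sp(2k-2,{\bf Z}/m{\bf Z})/\{\pm1\}$ which sends $\tau_j$, for $j$ even and $2\leq j\leq 2k-2$, to the square of a transvection along a primitive vector.}

\begin{proof}
Consider the double cover of the sphere branched at the $2k$ points. By Birman and Hilden \cite{BH}, $M(0,2k)$ is the hyperelliptic mapping class group of this surface modulo the covering involution. The action on homology gives
$$M(0,2k)\longrightarrow Sp(2k-2,{\bf Z})/\{\pm1\}.$$
It sends $\sigma_i$ to a transvection. For $j$ even, $\tau_j$ lifts to the product of the twists along two homologous non-separating curves. For $j$ odd, $\tau_j^2$ lifts to the twist along a symmetric separating curve. This proves (ii).

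The hyperelliptic Torelli group is generated by twists along symmetric separating curves (\cite{BMP}, Theorem 1 of the introduction). Hence the kernel of the above map is the normal closure of the $\tau_j^2$ with $j$ odd. Its image has finite index (\cite{A}). Thus $G/K$ is the quotient of a lattice in a simple Lie group of real rank $k-1\geq2$ by an infinite normal subgroup. It is finite by the normal subgroup theorem of Margulis \cite{Mar}.
\end{proof}

\subsection{Theorem}\label{finite}
{\it If $(k-1)(m-2)<4$, then $G$ is finite. The group $G(4,6)$ is virtually ${\bf Z}^2$.}

\begin{proof}
For $m=2$, $G$ is the symmetric group. For $k=2$, we have $M(0,4)\cong({\bf Z}/2{\bf Z})^2\rtimes PSL(2,{\bf Z})$ (\cite{FM}, Chap.\ 2). Hence $G(4,m)$ maps onto the triangle group $(2,3,m)$ with finite kernel, which gives the assertions for $k=2$.

There remain $m=3$ and $k=3,4$. For $m=3$ the twist $\tau_3$ acts on $U_2$ as $-1$, so $\tau_3^2=1$ in $G$ by \ref{burau}. By \eqref{twists}, each $\tau_j$ with $j$ odd is conjugate to $\tau_1=1$ or to $\tau_3$. Hence $K=1$, and Proposition \ref{K} applies.
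\end{proof}

\section{The root lattices $D_4$ and $E_8$}\label{roots}

\subsection{}\label{W}
From now on $(k,m)=(3,4)$ or $(5,3)$. Let $\calO={\bf Z}[\zeta]$, and let $W$ be the quotient of $B_k$ by $\sigma_i^m=1$. It acts faithfully on
$$\Lambda=\calO\alpha_1\oplus\cdots\oplus\calO\alpha_{k-1}\subset U_{k-1}.$$
We use the following classical facts (\cite{C2}, \cite{LT}). The group $W$ is the Shephard--Todd group $G_8$ of order $96$ (resp. $G_{32}$ of order $155520$). With a multiple of the form ${\rm Re}\,h$, $\Lambda$ is the root lattice $D_4$ (resp. $E_8$), and $W$ acts transitively on the set $R$ of its $24$ (resp. $240$) roots. The subgroup $W_0=\langle\sigma_1,\dots,\sigma_{k-2}\rangle$ has order $4$ (resp. $648$), and the $W_0$-orbit of $\alpha_{k-1}$ has $4$ (resp. $27$) elements.

Put $z=\tau_k$ and $t=z^2$. Since $(-\zeta)^{k+1}=1$, the element $z$ acts as the scalar $\eta=-\zeta^{-1}$, which generates the group of units of $\calO$. Thus $t$ acts as $-1$ (resp. $\zeta$).

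The radical of $U_k$ is spanned by $\sum_{j=1}^k(1-\zeta+\cdots+(-\zeta)^{j-1})\alpha_j$. We identify the quotient of $U_k$ by it with $U_{k-1}$. The image $b$ of $\alpha_k$ is the root
\begin{equation}\label{b}
b=\begin{cases}-\zeta\alpha_1-(1+\zeta)\alpha_2 & (k=3),\\
-\zeta\alpha_1+(\zeta^2-\zeta)\alpha_2+2\zeta^2\alpha_3+(\zeta^2-1)\alpha_4 & (k=5).\end{cases}
\end{equation}
It is fixed by $W_0$. Comparing orders, we see that $W_0$ is its stabilizer. We also put
\begin{equation}\label{a}
w_0=\sigma_1\cdots\sigma_{k-1},\qquad a=w_0b=\alpha_1+\cdots+\alpha_{k-1}+b.
\end{equation}

On the quotient of $U_k$, the braid $\sigma_k$ acts as the reflection $c$ which multiplies $b$ by $\zeta$ and fixes $\alpha_1,\dots,\alpha_{k-2}$. This reflection lies in $W$, because $c=z\sigma_1^{-1}$ (resp. $c=z^2\tau_4^{-1}$). Hence
\begin{equation}\label{c}
\sigma_{k-1}c\,\sigma_{k-1}=c\,\sigma_{k-1}c,\qquad (cz)^2=\tau_{k-1},\qquad c^m=1
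\end{equation}
in $W$. By \ref{burau} we also have
\begin{equation}\label{cb}
czb=-b,\qquad \sigma_{k-1}b=b+\alpha_{k-1},\qquad c\,\sigma_{k-1}b=\alpha_{k-1}.
\end{equation}

For $r\in R$, put $R_r=\{s\in R: r+s\in R\}$. We call a map $f$ from $R$ to a group {\it additive} if $f(r+s)=f(r)f(s)$ for all $r\in R$ and $s\in R_r$.

\subsection{Lemma}\label{additive}
(i) {\it Each $R_r$ generates $\Lambda$ over ${\bf Z}$. Every additive map extends to a homomorphism defined on $\Lambda$.}

(ii) {\it If $s\in R_r$, then the unordered pair $\{r,s\}$ is $W$-equivalent to $\{b,\alpha_{k-1}\}$, or else $k=5$ and it is $W$-equivalent to $\{b,\zeta b\}$.}

\begin{proof}
(i) In $D_4$ and $E_8$, any two orthogonal roots are the ends of a diagram $A_3$. Hence every root has one of the forms $\pm s$, $\pm(s+s')$, $s-s'$ with $s,s'\in R_r$; the second form gives $\mp r$, and the third gives the roots orthogonal to $r$.

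Let $f$ be additive. For $s\in R_r$, the elements $f(r)$ and $f(s)$ commute. Also $f(s)=f(s+r)f(-r)$, so $f(-r)=f(r)^{-1}$. By the above description of the roots, $f(r)$ commutes with all values of $f$. Induction on the height now shows that $f$ agrees with the homomorphism defined by its values on the simple roots.

(ii) The set $R_b$ has $8$ (resp. $56$) elements. The $W_0$-orbit of $\alpha_{k-1}$ gives $4$ (resp. $27$) of them, with $h(s,b)=u$. Moving the ordered pair $(\alpha_{k-1},b)$ to a pair $(b,s)$ gives as many again, with $h(s,b)=\bar u\neq u$. For $k=5$ the last two elements are $\zeta b$ and $\zeta^2b$.
\end{proof}

\section{An abelian subgroup}\label{tensor}

\subsection{}
The group $W$ maps to $G$, and hence acts on $G$ by conjugation. Let $E=\langle\sigma_1,\dots,\sigma_k\rangle\subset G$. The element $\kappa=\tau_{k+1}$ is central in $E$. By \eqref{twists} it is conjugate to $\tau_{k-1}$, so $\kappa^2=1$ (resp. $\kappa^3=1$). Proposition \ref{K} (ii) shows that $\kappa\notin K$. Therefore
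\begin{equation}\label{injective}
K\cap E\longrightarrow E/\langle\kappa\rangle\quad\text{is injective.}
\end{equation}
Note also that $K$ is the normal closure of $t$, since $\tau_3^2=1$ when $m=3$.

The group $E/\langle\kappa\rangle$ is a quotient of an affine complex reflection group (Coxeter \cite{C2}, Malle \cite{Mal}). The next proof derives directly the part of this fact which we need.

\subsection{Lemma}\label{phi}
{\it There is a $W$-equivariant homomorphism $\varphi:\Lambda\to K$ such that}
$$\varphi(b)=[t,\sigma_k],\qquad \sigma_k\varphi(\lambda)\sigma_k^{-1}=\varphi(c\lambda)\quad(\lambda\in\Lambda).$$

\begin{proof}
The element $v=\sigma_kc^{-1}$ of $E$ commutes with $W_0$. So we can define $v_r$ for $r\in R$ by $v_{wb}=wvw^{-1}$. Substitute $\sigma_k=vc$ into the relations
$$(\sigma_kz)^2=\kappa\tau_{k-1},\qquad \sigma_{k-1}\sigma_k\sigma_{k-1}=\sigma_k\sigma_{k-1}\sigma_k,\qquad \sigma_k^m=1.$$
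By \eqref{c} and \eqref{cb}, we get in $E/\langle\kappa\rangle$
$$v_bv_{-b}=1,\qquad v_{b+\alpha_{k-1}}=v_bv_{\alpha_{k-1}},$$
and, for $k=5$, $v_bv_{\zeta b}=v_{\zeta^2b}^{-1}=v_{b+\zeta b}$. If we conjugate a relation $v_{r+s}=v_rv_s$ by $-1\in W$ and invert it, we get $v_{r+s}=v_sv_r$. Hence by Lemma \ref{additive} the map $r\mapsto v_r$ is additive, and extends to a $W$-equivariant homomorphism $\lambda\mapsto v_\lambda$ from $\Lambda$ to $E/\langle\kappa\rangle$. Conjugation by $\sigma_k=vc$ sends $v_\lambda$ to $v_{c\lambda}$.

Now put $\varphi(r)=[t,v_r]\in K\cap E$. Its image in $E/\langle\kappa\rangle$ is $v_{(\eta^2-1)r}$. By \eqref{injective}, $\varphi$ is additive, and its extension to $\Lambda$ satisfies the second formula. The first formula holds because $t$ commutes with $c$.
\end{proof}

\subsection{}\label{xj}
For $w\in W$, put $w'=\rho^kw\rho^{-k}\in G$. These elements are supported on the other half of the sphere, so they commute with the image of $W$. We let $(w_1,w_2)\in W\times W$ act on $G$ by conjugation by $w_1w_2'$. By \eqref{twists} we have $z'=z$. Hence the elements
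$$t_j=\rho^jt\rho^{-j},\qquad x_j=t_jt_{j+1}^{-1}$$
depend only on $j$ modulo $k$. The half-twist $\sigma_i$ commutes with $t_j$ whenever $i\not\equiv j \pmod k$.

Since $\rho=w_0\sigma_kw_0'$, we have $x_0=w_0[t,\sigma_k]w_0^{-1}=\varphi(a)$. This element commutes with the stabilizer of $a$ in $W$, and with $\rho^k$. So we can define $r\otimes s\in K$ for $r,s\in R$ by
$$w_1a\otimes w_2a=(w_1w_2')\,x_0\,(w_1w_2')^{-1}.$$
Then $r\otimes a=\varphi(r)$ and $\rho^k(r\otimes s)\rho^{-k}=s\otimes r$.

\subsection{Proposition}\label{abelian}
{\it The elements $r\otimes s$ commute with each other, and define a $(W\times W)$-equivariant homomorphism $\Lambda\otimes_{\calO}\Lambda\to K$.}

\begin{proof}
By Lemma \ref{phi} and the symmetry, $r\otimes s$ extends to a homomorphism on $\Lambda$ in either variable when the other is fixed. We use the interchange argument of Eckmann and Hilton \cite{EH}. Fix $r_1,s_2\in R$, and let $r_2\in R_{r_1}$ and $s_1\in R_{s_2}$. Expanding $(r_1+r_2)\otimes(s_1+s_2)$ in two ways, we get
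\begin{multline*}
(r_1\otimes s_1)(r_1\otimes s_2)(r_2\otimes s_1)(r_2\otimes s_2)\\
=(r_1\otimes s_1)(r_2\otimes s_1)(r_1\otimes s_2)(r_2\otimes s_2).
\end{multline*}
So $r_1\otimes s_2$ commutes with $r_2\otimes s_1$. Since $R_{r_1}$ and $R_{s_2}$ generate $\Lambda$, the same holds first for all $r_2\in R$, and then for all $s_1\in R$. Lemma \ref{additive} now gives a biadditive map on $\Lambda\times\Lambda$. Finally, $z'=z$ gives $\eta r\otimes s=r\otimes\eta s$, and $\calO={\bf Z}[\eta]$.
\end{proof}

We denote the image by $N_0$, and use additive notation for its subgroups. We put $N_j=\rho^jN_0\rho^{-j}$ for $j\in{\bf Z}/k{\bf Z}$.

\subsection{Lemma}\label{neighbours}
(i) {\it $x_0=a\otimes a$ and $x_{-1}=(-\eta b)\otimes b$. In particular $x_j\in N_j\cap N_{j+1}$ for all $j$.}

(ii) {\it $N_0\cap N_1$ contains $\Lambda\otimes a+a\otimes\Lambda$.}

\begin{proof}
(i) By \eqref{twists}, $\sigma_k^{-1}=z\sigma_k\cdot z(\kappa\tau_{k-1})^{-1}$, and $z(\kappa\tau_{k-1})^{-1}$ commutes with $t$. Hence
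$$t_{-1}=w_0'^{-1}\sigma_k^{-1}t\sigma_kw_0'=(w_0'^{-1}z)\,\sigma_kt\sigma_k^{-1}\,(w_0'^{-1}z)^{-1}.$$
So $x_{-1}^{-1}=tt_{-1}^{-1}$ is the conjugate of $[t,\sigma_k]=b\otimes a$ by $w_0'^{-1}z$, which is $\eta b\otimes b$.

(ii) The group $N_1$ is the conjugate of $N_0$ by $w_0\sigma_k$. By Lemma \ref{phi}, $w_0\sigma_k$ normalizes $\Lambda\otimes a=\varphi(\Lambda)$. Hence $\Lambda\otimes a\subset N_1$. Conjugation by $\rho^k$ gives $a\otimes\Lambda\subset N_1$.
\end{proof}

\section{Six points}\label{sixpoints}

\subsection{Theorem}\label{six}
{\it In $G(6,4)$, the subgroup $N_0$ is normal and of finite index, and $N_0\cong\Lambda\otimes_{\calO}\Lambda\cong{\bf Z}^8$.}

\begin{proof}
By \eqref{b} and \eqref{a}, the coordinates of $a$ and $b$ are $(1-\zeta,-\zeta)$ and $(-\zeta,-1-\zeta)$. Their determinant is $-1$, so $a,b$ form an $\calO$-basis of $\Lambda$. The reflection $\sigma_2=w_0\sigma_1w_0^{-1}$ fixes $a$, and hence acts on $\Lambda/\calO a$ as $\zeta$.

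We have $x_0x_1x_{-1}=1$ and $x_0,x_1\in N_1$. By Lemma \ref{neighbours}, the group $N_0\cap N_1$ therefore contains $\eta b\otimes b$, as well as $\Lambda\otimes a+a\otimes\Lambda$. It is normalized by $\sigma_2=\rho\sigma_1\rho^{-1}$, so it contains $\calO b\otimes b$. Thus $N_0\subset N_1$. Since $\rho$ has finite order, $N_0=N_1$. So $N_0$ is normalized by $\rho$ and $\sigma_1$, and it is normal in $G$.

Modulo $N_0$ we have $t_0=t_1$, so that $t$ commutes with $\rho$ and $\sigma_1$. Hence $K/N_0$ is generated by $t$ and has order at most $2$. By Proposition \ref{K}, $N_0$ has finite index. It is infinite by Theorem \ref{free}.

The representation of $W\times W$ on $(\Lambda\otimes_{\calO}\Lambda)\otimes{\bf Q}$ is irreducible over ${\bf Q}(\zeta)$. It is also irreducible over ${\bf Q}$, because $z$ acts as $\eta$. The kernel of $\Lambda\otimes_{\calO}\Lambda\to N_0$ is invariant and of infinite index, and hence it is zero.
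\end{proof}

\section{Ten points}\label{tenpoints}

In this section $G=G(10,3)$. Thus $t^3=1$, and $t$ acts on $N_0$ as $\zeta$. We put
$$y=t_0t_2^{-1}=x_0x_1.$$
By \ref{xj}, $y$ is fixed by $P\times P$, where $P=\langle\sigma_1,\sigma_3,\sigma_4\rangle\subset W$.

\subsection{}\label{tS}
Let $S\subset{\bf Z}/10{\bf Z}$ have five elements. Join the points $p_i$ $(i\in S)$ to the north pole by meridians, and let $\gamma_S$ be the boundary of a thin neighbourhood of the union of these meridians. Let $t_S$ be the square of the twist along $\gamma_S$. For $S=\{j+1,\dots,j+5\}$ we have $t_S=t_j$.

If $S$ contains both or neither of $i$ and $i+1$, then $\sigma_i$ fixes $\gamma_S$ up to isotopy. Otherwise $\gamma_S$ meets the arc of $\sigma_i$ exactly once, and one of $\sigma_i^{\pm1}$ carries $\gamma_S$ to $\gamma_{S'}$, where $S'$ is obtained from $S$ by exchanging $i$ and $i+1$.

\subsection{Lemma}\label{generation}
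(i) {\it For all $i$ and $S$, we have $t_S\cdot\sigma_it_S\sigma_i^{-1}\cdot\sigma_i^2t_S\sigma_i^{-2}=1$.}

(ii) {\it The group $K$ is generated by the $t_S$. It is also generated by $t$, $N_0$ and the $(W\times W)$-orbit of $y$.}

\begin{proof}
(i) If $\sigma_i$ fixes $\gamma_S$, the relation is $t_S^3=1$. Otherwise, by a change of coordinates, we may assume that the pair $(\sigma_i,t_S)$ is $(\sigma_5,t)$. By Lemma \ref{phi},
$$\sigma_5t\sigma_5^{-1}=\varphi(-b)t,\qquad \sigma_5^2t\sigma_5^{-2}=\varphi(-\zeta b-b)t=\varphi(\zeta^2b)t.$$
So the product is $\varphi(-\zeta b+\zeta^4b)t^3=1$.

(ii) Suppose that $S$ contains exactly one of $i$ and $i+1$. Two of the three factors in (i) are $t_S$ and $t_{S'}$, so the third lies in the group generated by them. Hence the group generated by all $t_S$ is normalized by each $\sigma_i$. It contains $t$, and therefore equals $K$.

By \ref{tS}, the $(W\times W)$-orbit of $t_S$ depends only on the number $j$ of elements of $S\cap\{6,\dots,10\}$. This orbit contains both $t_j$ and $t_{-j}=t_{5-j}$. So every $t_S$ is in the orbit of $t_0=t$, $t_1=x_0^{-1}t$ or $t_2=y^{-1}t$.
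\end{proof}

\subsection{Lemma}\label{pentagon}
{\it For $x\in\calO b\otimes b$, the commutator $[x,y]$ is central in $G$.}

\begin{proof}
Put $\tilde x_j=t_j^{-1}t_{j+1}$. This is the conjugate of $x_j^{-1}$ by $t_j^{-1}$, and also by $t_{j+1}^{-1}$. Hence $\tilde x_j\in N_j\cap N_{j+1}$. We have
\begin{equation}\label{five}
x_0x_1x_2x_3x_4=\tilde x_0\tilde x_1\tilde x_2\tilde x_3\tilde x_4=1.
\end{equation}
Let $\mathcal F$ be the set of the four sequences $(x_j)$, $(x_j^{-1})$, $(\tilde x_j)$, $(\tilde x_j^{-1})$, indexed by $j\in{\bf Z}/5{\bf Z}$. Let $f,g\in\mathcal F$. Since $N_j$ and $N_{j+1}$ are abelian, $g_j$ commutes with $f_{j-1}$, $f_j$ and $f_{j+1}$. By \eqref{five} it then commutes with $f_{j+2}f_{j+3}=f_{j+3}f_{j+2}$. Therefore
$$[g_j,f_{j+2}]=[g_j,f_{j+3}^{-1}]=[f_{j+3}^{-1},g_{j+5}]^{-1}.$$
So the sets $C_j=\{[g_j,f_{j+2}]^{\pm1}: f,g\in\mathcal F\}$ satisfy $C_j\subset C_{j+3}$, and all five of them coincide.

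The elements of $C_j$ are words in $t_j,\dots,t_{j+3}$. Hence they commute with $\sigma_{j+4}$ and $\sigma_{j+9}$. Letting $j$ vary, we see that they are central in $G$. In particular, modulo the centre, $x_{-1}$ and $\tilde x_{-1}$ commute with $x_1$, and so with $y=x_0x_1$. Finally $x_{-1}=(-\eta b)\otimes b$ and $\tilde x_{-1}=\zeta^{-1}\eta b\otimes b$ generate $\calO b\otimes b$.
\end{proof}

\subsection{Proposition}\label{central}
{\it The commutators $[x,y]$ with $x\in N_0$ form a central subgroup $Z$ of $G$ of order at most $4$.}

\begin{proof}
Put
$$\Lambda_+=\calO a+\calO\alpha_1,\qquad \Lambda_-=\calO b+\calO\alpha_3+\calO\alpha_4.$$
By \eqref{b} and \eqref{a}, the coefficients of $\alpha_2$ in $a$ and $b$ are $-2\zeta$ and $-\sqrt{-3}$. They are coprime, so $\Lambda=\Lambda_++\Lambda_-$.

Let $A$ be the set of $x\in N_0$ such that $[x,y]$ is central in $G$. This is a subgroup of $N_0$, invariant under $P\times P$. Since $y=x_0x_1$ commutes with $N_0\cap N_1$, Lemma \ref{neighbours} shows that $A$ contains $a\otimes\Lambda+\Lambda\otimes a$. As $(\sigma_1-1)a=\zeta\alpha_1$, it contains $\Lambda_+\otimes\Lambda+\Lambda\otimes\Lambda_+$. By Lemma \ref{pentagon}, $A$ also contains $\calO b\otimes b$. As $(\sigma_4-1)b=\alpha_4$ and $(\sigma_3-1)\alpha_4=\alpha_3$, it contains $\Lambda_-\otimes\Lambda_-$. Hence $A=N_0$.

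It follows that $x\mapsto[x,y]$ is a $(P\times P)$-invariant homomorphism from $N_0$ to the centre of $G$. It vanishes on $a\otimes\Lambda$, and on $(\sigma_i-1)\Lambda\otimes\Lambda=\alpha_i\otimes\Lambda$ for $i=1,3,4$. The same holds with the two factors exchanged. The quotient of $\Lambda$ by the $\calO$-span of $a,\alpha_1,\alpha_3,\alpha_4$ is $\calO/2\calO$. So the homomorphism factors through $\calO/2\calO\otimes_{\calO}\calO/2\calO$, which has order $4$.
\end{proof}

\subsection{Proposition}\label{N}
{\it There is a normal subgroup $N$ of $G$ containing $Z$, such that $N$ has index $3$ in $K$, $K/N$ is central in $G/N$, and $N/Z$ is abelian.}

\begin{proof}
The relators \eqref{presentation} have exponent sums $18$ and $90$. So $\sigma_i\mapsto1$ defines a homomorphism $G\to{\bf Z}/3{\bf Z}$. It does not vanish on $t$, whose exponent sum is $40$. Let $N$ be the intersection of its kernel with $K$. Then $N$ is normal in $G$ and has index $3$ in $K$, and $K/N$ is central in $G/N$.

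The group generated by $N_0$ and the $(W\times W)$-orbit of $y$ is contained in $N$ and is normalized by $t$. By Lemma \ref{generation} (ii) it has index at most $3$ in $K$, so it equals $N$.

Now work modulo $Z$. By Proposition \ref{central}, $y$ centralizes $N_0$. Since $N_0$ is abelian and invariant under $W\times W$, the whole group $N$ centralizes $N_0$. As $N$ is normal, it centralizes every conjugate of $N_0$. These conjugates generate $N$, because $y\in N_0N_1$.
\end{proof}

\subsection{Theorem}\label{ten}
{\it The group $G(10,3)$ has a subgroup of finite index isomorphic to ${\bf Z}^{82}$.}

\begin{proof}
By Propositions \ref{K} and \ref{N}, $N$ has finite index in $G$. So $N$ is a finitely generated group with finite commutator subgroup, and it is virtually free abelian. Its rank is the real dimension of $V=(N/Z)\otimes{\bf R}$. By Theorem \ref{free}, $V\neq0$.

The action of $t$ on $V$ commutes with that of $G$. It satisfies $t^2+t+1=0$ on the image of $N_0$, and hence on $V$. We make $V$ a complex representation of $G$ by letting $\zeta$ act as $t$. It remains to show that $\dim_{\bf C}V=41$.

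The group $G$ acts by conjugation on the coset $Nt/Z$, which is a principal homogeneous space of $N/Z$. Extending scalars, we obtain an affine space over $V$ with an action of $G$. Regard it as an affine hyperplane in a linear representation $\tilde V\supset V$, and let $p_S\in\tilde V$ be the point given by $t_S$. By Lemma \ref{generation} (ii) the $p_S$ span $\tilde V$ over ${\bf C}$. Lemma \ref{generation} (i) says that
$$p_S+\zeta\,\sigma_ip_S+\zeta^2\sigma_i^2p_S=0.$$
Hence $(\sigma_i-1)(\sigma_i-\zeta)=0$ on $V$.

Thus each factor of $W\times W$ acts on $V$ through the Iwahori--Hecke algebra of the symmetric group of degree $5$, with parameter a primitive sixth root of unity. This algebra is semisimple, being a quotient of ${\bf C}[W]$. Its simple modules, and their restrictions to parabolic subalgebras, are therefore described as for the symmetric group (\cite{GP}, Chaps.\ 7--9). By Young's rule, exactly three simple modules contain a non-zero vector fixed by $P$, and in each of them this vector is unique up to a scalar. They are listed in Table 1, where $\varepsilon_i$ is the projection onto the $\zeta$-eigenspace of $\sigma_i$. The scalar $z$ on $L_5$ is determined by $z^6=1$ and $\det z=\zeta^{40}$.

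\begin{table}[h]
\[
\begin{array}{cccccc}
\text{module}&\text{partition}&\dim&{\rm rank}\ \varepsilon_1&{\rm rank}\ \varepsilon_1\varepsilon_3&z\\
\noalign{\smallskip}
L_1&(5)&1&0&0&1\\
L_4=U_4&(4,1)&4&1&0&-\zeta^2\\
L_5&(3,2)&5&2&1&\zeta^2
\end{array}
\]
\caption{}
\end{table}

As a $(W\times W)$-module, $V$ is generated by the image of $N_0$ and the vector $y$. The former spans a quotient of $L_4\otimes L_4$, and the latter is fixed by $P\times P$. So all constituents of $V$ have the form $L_i\otimes L_j$, and $L_5\otimes L_5$ occurs at most once. Since $z'=z$, we must have $i=j$. Since $z^2$ acts as $\zeta$, the module $L_1\otimes L_1$ does not occur. Thus
$$V\cong(L_4\otimes L_4)^{\oplus\mu}\oplus(L_5\otimes L_5)^{\oplus\nu},\qquad \nu\leq1.$$
On $V$, the rank of $\varepsilon_1\varepsilon_3$ is $5\nu$ and the rank of $\varepsilon_1\varepsilon_6$ is $\mu+4\nu$. The pairs $(\sigma_1,\sigma_3)$ and $(\sigma_1,\sigma_6)$ are conjugate in $G$, because each consists of the half-twists along two disjoint arcs. Hence $\mu=\nu$. As $V\neq0$, we get $\mu=\nu=1$ and $\dim_{\bf C}V=16+25=41$.
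\end{proof}

\subsection{Corollary}\label{hyperelliptic}
{\it Let $g,m\geq2$. Consider the hyperelliptic mapping class group of genus $g$ modulo the $m$-th powers of the twists along symmetric non-separating curves. This group is finite if $g(m-2)<4$, virtually ${\bf Z}^8$ if $(g,m)=(2,4)$, and virtually ${\bf Z}^{82}$ if $(g,m)=(4,3)$. In all other cases it contains a non-abelian free group.}

\begin{proof}
By \cite{BH}, this group maps onto $G(2g+2,m)$ with kernel of order at most $2$.
\end{proof}

\subsection{Remark}
For $g=2$ the hyperelliptic mapping class group is the whole mapping class group. A separating twist is the image of $\tau_3^2\in B_3$, whose square is trivial modulo the $\sigma_i^4$. So for $m=4$ the group in Corollary \ref{hyperelliptic} is the quotient by the fourth powers of all Dehn twists.

\subsection{Remark}
The groups which follow $G(6,4)$ and $G(10,3)$, namely $G(8,4)$ and $G(12,3)$, are the lattices in $PU(5,1)$ and $PU(9,1)$ which uniformize the moduli spaces of $8$ and $12$ points on the projective line (\cite{DM}, \cite{T}). The lattices $D_4$ and $E_8$ used above are those which appear at their cusps.

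\subsection{Remark}
Both the Jones representation in \S\ref{sphere} and the construction in \S\ref{tensor} need an even number of points. We do not treat an odd number of points, and we have not determined whether the group $Z$ in Proposition \ref{central} is trivial.

\end{document}
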